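\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\He}{He}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\aaa{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\ee{\mathbf{e}}
\newcommand\pp{\mathbf{p}}
\newcommand\qq{\mathbf{q}}

\title{Generalized Pitman--Stanley polytope: face numbers in any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
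The Pitman--Stanley polytope of a straight shape is combinatorially a product of simplices, so its face numbers are log-concave. We show that skew shapes behave in the opposite way. For every $m\geq1$, consecutive face numbers of the generalized Pitman--Stanley polytope $\PS_n^m(\aaa,\bb)$ can appear in any prescribed order. Its $f$-vector can have $n^{1/2-o(1)}$ peaks, or a valley that is lower than two peaks by a factor $\exp(n^{1-o(1)})$. For $m=1$ the examples are simple polytopes. We also show that the $f$-vectors of transportation polytopes, and of hyperplane sections of cubes, can have arbitrarily many peaks.
\end{abstract}

\maketitle

\section{Introduction}

For $\aaa,\bb\in\NN^n$, write $\alpha_i=a_1+\dots+a_i$ and $\beta_i=b_1+\dots+b_i$. The \emph{generalized Pitman--Stanley polytope} $\PS_n^m(\aaa,\bb)$ is the set of nonnegative $n\times m$ matrices $(x_{ij})$ whose partial sums $v_{ij}=x_{1j}+\dots+x_{ij}$ satisfy
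\[
\beta_i\leq v_{im}\leq\dots\leq v_{i1}\leq\alpha_i\qquad(1\leq i\leq n).
\]
Its lattice points are the plane partitions of a skew shape with entries at most $m$. It was proposed by Pitman and Stanley \cite{PS}. Dugan, Hegarty, Morales and Raymond \cite{DHMR} realized it as a flow polytope of a grid, characterized its vertices, and found a recurrence for its face numbers when $\bb=\mathbf0$. They left the face numbers for general $\bb$ to further study. On the side of lattice points, Jochemko and Menon \cite{JM} have since shown that the whole family is Ehrhart positive.

Let $f_d(P)$ be the number of $d$-dimensional faces of a polytope $P$. For $m=1$ and $\bb=\mathbf0$, the polytope is combinatorially a product of simplices \cite[Thm.~20]{PS}, and therefore $(f_d)$ is log-concave and unimodal. Motzkin and Welsh conjectured unimodality for all polytopes. This is false, even for simplicial polytopes, by work of Bj\"orner and of Billera and Lee \cite{Bj,BL}, and for cubical polytopes \cite{MT}; see \cite{Z} for the history. Those polytopes are built for the purpose, by the $g$-theorem or by gluing. Here we show that unimodality fails in a very strong sense inside two classical families of flow polytopes.

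\subsection{Consecutive face numbers}

Our main result says that there is no restriction on the relative order of consecutive face numbers.

\begin{theorem}\label{thm:order}
Let $m\geq1$, $k\geq2$, and let $(\pi_0,\dots,\pi_{k-1})$ be a permutation of $\{1,\dots,k\}$. There are $n$, $d$ and $\aaa,\bb\in\NN^n$ such that the face numbers of $\PS_n^m(\aaa,\bb)$ satisfy
\[
f_{d+i}<f_{d+j}\iff\pi_i<\pi_j\qquad(0\leq i,j<k).
\]
For $m=1$ the polytope can be chosen simple.
\end{theorem}

The model for such a statement is the theorem of Alavi, Malde, Schwenk and Erd\H{o}s on independent sets of graphs \cite{AMSE}.

\subsection{Peaks and valleys}

A sequence $(f_d)$ \emph{has $k$ peaks} if there are indices $d_1<e_1<d_2<\dots<e_{k-1}<d_k$ with $f_{e_i}<\min(f_{d_i},f_{d_{i+1}})$ for all $i$. The peaks can be numerous, and the valleys between them can be very deep.

\begin{theorem}\label{thm:peaks}
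For every $m\geq1$ there is $\delta>0$ with the following property. If $n\geq2$ and $2\leq k\leq\delta\sqrt n/(\log n)^{3/2}$, then there are $\aaa,\bb\in\NN^n$ and $d_1<e_1<\dots<e_{k-1}<d_k$ such that the face numbers of $\PS_n^m(\aaa,\bb)$ satisfy
\[
\max_i f_{e_i}\leq\exp\Bigl(-\frac{\delta n}{(k\log n)^2}\Bigr)\min_j f_{d_j},\qquad \min_j f_{d_j}>0.
\]
\end{theorem}

In both proofs we write the $f$-polynomial, up to a small error, as a sum of products. The sizes and locations of the summands trace a walk in the plane, which we steer by choosing the skew shape. The Gelfond--Schneider theorem shows that, for every $m$, the walk can move in all directions. Sums of competing products also underlie Ferroni's non-unimodal $h^*$-vectors \cite{F}. A recent theorem on many peaks, for flats of matroids, is in \cite{DLLW}.

\subsection{Transportation polytopes}

A $p\times q$ \emph{transportation polytope} consists of the nonnegative matrices with given row and column sums \cite{DK}. For $p=2$ it is affinely isomorphic to a hyperplane section of a cube; face numbers of such sections in low dimensions are computed in \cite{BM}.

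\begin{theorem}\label{thm:transport}
For all $p,k\geq2$ there is a transportation polytope with $p$ rows whose $f$-vector has $k$ peaks. In particular, there is a hyperplane section of a cube whose $f$-vector has $k$ peaks.
\end{theorem}

\subsubsection*{Outline}
Section~\ref{sec:background} collects the classical results that we use. Section~\ref{sec:char} characterizes the faces of our polytopes and Section~\ref{sec:enum} counts them. Theorems~\ref{thm:peaks}, \ref{thm:order} and \ref{thm:transport} are proved in Sections~\ref{sec:peaks}, \ref{sec:order} and \ref{sec:transport}. Section~\ref{sec:final} has final remarks.

\section{Background and preliminaries}\label{sec:background}

All faces are nonempty. The integer $m$ is fixed, and implied constants may depend on it. The letters $C$ and $\gamma$ denote positive constants that depend only on $m$ and may change from line to line. We write $A\asymp A'$ if $A/A'$ lies between two positive constants.

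\subsection{Positive matrices}

Let $T(x)$ be a square matrix of polynomials that are positive for $x>0$. By the Perron--Frobenius theorem \cite{Se}, it has a simple positive eigenvalue $\lambda(x)$ that exceeds all others in modulus. There are positive right and left eigenvectors $\pp(x),\qq(x)$ with $\qq^{\mathsf T}\pp=1$, and $\lambda,\pp,\qq$ can be taken analytic in $x$. Uniformly for $x\in[1/2,2]$ and $j\geq1$,
\begin{equation}\label{eq:PF}
(T^j)_{DD'}=\lambda^jp_Dq_{D'}\bigl(1+O(e^{-\gamma j})\bigr).
\end{equation}

\subsection{Transcendence}

\begin{theorem}[{Gelfond--Schneider, see \cite[Ch.~2]{Ba}}]\label{thm:GS}
If $g$ is a positive algebraic number and $\log g/\log2$ is algebraic, then $\log g/\log 2$ is rational.
\end{theorem}

\subsection{Gaussian approximation}

Let $\varphi$ be the standard normal density. The Hermite polynomial $\He_j$ has degree $j$ and is defined by $\varphi^{(j)}(-u)=\He_j(u)\varphi(u)$. Let $u_1<\dots<u_k$ be the zeros of $\He_k$. Gauss quadrature \cite[\S3.4]{Sz} gives weights $\omega_t>0$ with
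\begin{equation}\label{eq:quad}
\sum_{t=1}^k\omega_t=1,\qquad\sum_{t=1}^k\omega_t\He_j(u_t)=0\quad(1\leq j<k).
\end{equation}

Let $\Delta_m$ be the $m$-simplex, and let $\nabla$ be the forward difference, $\nabla h(d)=h(d+1)-h(d)$.

\begin{lemma}\label{lem:LLT}
Let $X_K$ be the dimension of a uniformly random face of $(\Delta_m)^K$, and let $\sigma\asymp\sqrt K$ be its standard deviation. For fixed $j\geq0$, as $K\to\infty$ and uniformly in $d$,
\[
\sigma^{j+1}\nabla^j\PP(X_K=d)=\varphi^{(j)}\bigl((d-\mathbb EX_K)/\sigma\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
The variable $X_K$ is a sum of $K$ independent copies of a variable with support $\{0,\dots,m\}$. The characteristic function $\chi$ of that variable satisfies $|\chi(\theta)|\leq e^{-\gamma\theta^2}$ on $[-\pi,\pi]$. The left side equals $\frac{\sigma^{j+1}}{2\pi}\int_{-\pi}^{\pi}(e^{-i\theta}-1)^j\chi(\theta)^Ke^{-id\theta}\,d\theta$. Substitute $\theta=\xi/\sigma$ and use dominated convergence.
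\end{proof}

\section{Characterization of faces}\label{sec:char}

We work in the coordinates $v_{ij}$. Let
\[
\CC_n=\{v\in\RR^{n\times m}: v_{ij}\leq v_{i+1,j},\ v_{i,j+1}\leq v_{ij}\}.
\]
Then $\PS_n^m(\aaa,\bb)$ is cut out of $\CC_n$ by the inequalities $v_{i1}\leq\alpha_i$ and $v_{im}\geq\beta_i$. A face $F$ of $\CC_n$ is determined by the pairs of adjacent cells whose entries agree on $F$. These pairs join the cells into \emph{blocks}, and $\dim F$ is the number of blocks. For cells $p,q$, write $p\preceq q$ if $v_p\leq v_q$ throughout $F$.

\begin{definition}
Let $U,L\subseteq\{1,\dots,n\}$ with $n\in U$ and $1\in L$. Their elements are the \emph{upper} and \emph{lower marks}. Put $a_1=n+1$, put $a_{i+1}=1$ for $i\in U\setminus\{n\}$ and $b_i=1$ for $i\in L$, and let all other entries be $0$. Set $P(U,L)=\PS_n^m(\aaa,\bb)$.
\end{definition}

The values $\alpha_u$ increase strictly along $U$, the values $\beta_l$ increase strictly along $L$, and $\beta_l\leq n<\alpha_u$. The bounds in unmarked rows are redundant, so
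\[
P(U,L)=\{v\in\CC_n: v_{u1}\leq\alpha_u\ (u\in U),\ v_{lm}\geq\beta_l\ (l\in L)\}.
\]
To a face of $P(U,L)$ we associate the smallest face $F$ of $\CC_n$ containing it, and the set $S\subseteq U\sqcup L$ of marks whose inequalities are tight on it. The marks in $S$ are \emph{pinned}. The pair $(F,S)$ determines the face. The next lemma is an instance of the description of faces by partitions due to Stanley \cite{St} and Pegel \cite{Pe}. We include a proof.

\begin{lemma}\label{lem:faces}
A pair $(F,S)$ comes from a face of $P(U,L)$ if and only if
\begin{itemize}
\item[(i)] $(u,1)\not\preceq(u',1)$ whenever $u'<u$ are in $U$ and $u$ is pinned,
\item[(ii)] $(l',m)\not\preceq(l,m)$ whenever $l<l'$ are in $L$ and $l$ is pinned, and
\item[(iii)] $(u,1)\not\preceq(l,m)$ whenever $u\in U$ and $l\in L$ are both pinned.
\end{itemize}
This face has dimension $\dim F-|S|$.
\end{lemma}

\begin{proof}
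A violation would give $\alpha_u\leq\alpha_{u'}$, $\beta_{l'}\leq\beta_l$ or $\alpha_u\leq\beta_l$, so the conditions are necessary.

Conversely, take $z$ in the relative interior of $F$ and a small $\varepsilon>0$. For a cell $p$ put
\[
v_p=\begin{cases}
\alpha_u+\varepsilon(z_p-z_{u1})&\text{if $u$ is the largest pinned upper mark with $(u,1)\preceq p$,}\\
\beta_l+\varepsilon(z_p-z_{lm})&\text{if $l$ is the smallest pinned lower mark with $p\preceq(l,m)$,}\\
n+\frac12+\varepsilon z_p&\text{if there is no such $u$ or $l$.}
\end{cases}
\]
By (iii) the cases are exclusive. The point $v$ is constant on blocks. If $p\preceq q$, then either the constant term of $v_p$ is smaller than that of $v_q$, or both are given by the same formula and $v_q-v_p=\varepsilon(z_q-z_p)$. Hence $v$ lies in the relative interior of $F$.

Let $u'\in U$. If $(u',1)$ falls under the first case, then $u\leq u'$ by (i). So $v_{u'1}=\alpha_{u'}$ if $u'$ is pinned, and $v_{u'1}<\alpha_{u'}$ otherwise. Lower marks are treated in the same way, using (ii). Thus $(F,S)$ comes from a face. Pinned cells have distinct values, so they lie in distinct blocks. This gives the dimension.
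\end{proof}

\begin{example}
Let $m=1$, $n=2$ and $U=L=\{1,2\}$. If $F=\CC_2$, we may pin nothing, any one mark, both lower marks, both upper marks, or the lower mark $1$ with the upper mark $2$. If $F=\{v_1=v_2\}$, we may pin nothing, the upper mark $1$, or the lower mark $2$. These are the $11$ faces of a pentagon.
\end{example}

\begin{remark}\label{rem:simple}
For $m=1$, the number of tight inequalities on a face is $n-\dim F+|S|$, which is its codimension. So $P(U,L)$ is simple.
\end{remark}

\begin{remark}\label{rem:product}
Append $K$ rows to $\PS_n^m(\aaa,\bb)$, with $\beta_{n+i}=\alpha_n+i-1$ and $\alpha_{n+i}=\alpha_n+i$. The inequalities between a new row and the previous row hold automatically. So $\PS_n^m(\aaa,\bb)\times(\Delta_m)^K$ is again a generalized Pitman--Stanley polytope with the same $m$, up to affine isomorphism.
\end{remark}

\section{Enumeration of faces}\label{sec:enum}

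In this section all estimates are uniform for $x\in[1/2,2]$.

\subsection{The transfer matrix}

A face of $\CC_n$ restricts to a face $D_i$ of $\CC_1$ on row $i$, and to a face $H_i$ of $\CC_2$ on rows $i,i+1$. We call $H_i$ its $i$th \emph{step}.

\begin{lemma}\label{lem:steps}
Every sequence of faces $H_1,\dots,H_{n-1}$ of $\CC_2$ that agree on their common rows comes from exactly one face $F$ of $\CC_n$, and $\dim F=\dim D_1+\sum_i(\dim H_i-\dim D_i)$.
\end{lemma}

\begin{proof}
Applying a strictly increasing function $\RR\to\RR$ to all entries preserves the relative interior of every face. Such functions act transitively on the relative interior of each face of $\CC_1$. So the projection of a relatively open face to any one row is a whole relatively open face of $\CC_1$. We can therefore attach the steps one at a time. Each attachment is a fiber product of two surjections onto the span of $D_i$, so it adds $\dim H_i-\dim D_i$ to the dimension. Uniqueness holds because the steps determine the tight inequalities.
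\end{proof}

For faces $D,D'$ of $\CC_1$, let $T(x)_{DD'}=\sum_Hx^{\dim H-\dim D}$, summed over the faces $H$ of $\CC_2$ with first row $D$ and second row $D'$. Every entry is positive, because the second row can lie entirely above the first. Let $\lambda,\pp,\qq$ be as in \eqref{eq:PF}. Let $T_0(x)$ be the same sum over those $H$ on which $v_{11}=v_{21}$. For $c\geq1$ put
\[
\rho_c(x)=\frac{\qq^{\mathsf T}T_0^{\,c}\,\pp}{\lambda^c},\qquad
g_c(x)=1+\frac{1-\rho_c(x)}x,\qquad
G_c(x)=\Bigl(1+\frac1x\Bigr)g_c(x).
\]
Choose a face $F$ of $\CC_n$ with probability proportional to $x^{\dim F}$. By \eqref{eq:PF}, $\rho_c$ is the limiting probability that column $1$ is constant over $c$ given consecutive steps far from both ends. The symmetry $v_{ij}\mapsto-v_{n+1-i,m+1-j}$ shows that the same holds for column $m$.

No row of $T_0$ is zero, since a row of $v$ can be repeated. No row of $T-T_0$ is zero either. Hence $\gamma\lambda\pp\leq T_0\pp\leq(1-\gamma)\lambda\pp$ entrywise, and
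\begin{equation}\label{eq:rho}
0<\rho_1<1,\qquad\gamma\leq\rho_{c+1}/\rho_c\leq1-\gamma.
\end{equation}
The entries of $T_0^{\,c}$ are polynomials of degree at most $mc$ with nonnegative coefficients. So $\rho_c'$ and $\rho_c''$ are $O(c^2\rho_c)$. It follows that the first two derivatives of $\log G_c$ are bounded uniformly in $c$, and that the vectors
\[
\ee_c=\Bigl(\frac{G_c'(1)}{G_c(1)},\ \log G_c(1)\Bigr)
\]
converge to $\ee_\infty=(-1,\log4)$ as $c\to\infty$.

\begin{lemma}\label{lem:indep}
There is $c_*\geq1$ such that $\ee_{c_*}$ and $\ee_\infty$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\chi(x,y)=\det(yI-T(x))\in\mathbb Z[x,y]$. Since $\lambda$ is a simple root, we have $\lambda'=-\chi_x/\chi_y$ and $\pp\qq^{\mathsf T}=\operatorname{adj}(\lambda I-T)/\chi_y$, where the partial derivatives are evaluated at $(x,\lambda)$. So all the numbers $g_c(1)$ and $g_c'(1)$ lie in the number field $\mathbb K=\mathbb Q(\lambda(1))$.

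Suppose that every $\ee_c$ is a multiple of $\ee_\infty$. The factor $1+1/x$ contributes $\ee_\infty/2$ to $\ee_c$, so
\[
\frac{\log g_c(1)}{\log2}=-\frac{2g_c'(1)}{g_c(1)}\in\mathbb K .
\]
By Theorem~\ref{thm:GS}, $g_c(1)=2^{r/s}$ for coprime positive integers $r,s$. Since $1<g_c(1)<2$, we have $r<s$. The number $2^{r/s}$ has degree $s$, so $s\leq[\mathbb K:\mathbb Q]$. Thus $g_c(1)=2-\rho_c(1)$ takes finitely many values, which contradicts \eqref{eq:rho}.
\end{proof}

\begin{example}
For $m=1$ we have $T=1+x$, $\rho_c=(1+x)^{-c}$ and $G_1=(2+x)/x$. So $\ee_1=(-2/3,\log3)$, and $c_*=1$ works.
\end{example}

\subsection{Designs}

\begin{definition}
A \emph{design} consists of positive integers $N,B$ and $n\geq(2N+2)B$, and of $N$ \emph{slots}. Slot $i$ occupies rows $2iB$ to $(2i+1)B$. It is either \emph{upper} or \emph{lower}, and it has a \emph{gap} $c_i\in\{1,\dots,B\}$. It carries two marks:
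\begin{itemize}
\item an upper slot has upper marks at $(2i+1)B-c_i$ and $(2i+1)B$, and the second is \emph{guarded};
\item a lower slot has lower marks at $2iB$ and $2iB+c_i$, and the first is \emph{guarded}.
\end{itemize}
Together with the upper mark $n$ and the lower mark $1$, these marks define a polytope $P(U,L)$. The $N+1$ runs of steps outside the slots are the \emph{spacers}. Each has at least $B$ steps.
\end{definition}

Give a pair $(F,S)$ the dimension $\dim F-|S|$ and the weight $x^{\dim F-|S|}$. A slot is \emph{active} if one of its marks is in $S$. We call $(F,S)$ a \emph{model face} if
\begin{itemize}
\item[(a)] whenever the guarded mark of an upper (resp.\ lower) slot is in $S$, column $1$ (resp.\ column $m$) is not constant on $F$ between the two marks of that slot, and
\item[(b)] no active upper slot precedes an active lower slot.
\end{itemize}
The \emph{class} of a pair is the index $s$ of its last active lower slot, or $0$ if there is none. Put
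\[
W_0=\prod_{i\text{ upper}}G_{c_i},\qquad
W_s=(G_{c_s}-1)\prod_{\substack{i<s\\ i\text{ lower}}}G_{c_i}\prod_{\substack{i>s\\ i\text{ upper}}}G_{c_i}\quad\text{for a lower slot }s.
\]

\begin{proposition}\label{prop:classes}
There are a constant $C_0$ and a function $\kappa(x)\asymp1$, both depending only on $m$, such that the following holds if $B\geq C_0\log(N+2)$. For every class $s$, the faces of class $s$ and the model faces of class $s$ both have total weight
\[
\kappa(x)\lambda(x)^nW_s(x)\bigl(1+O(Ne^{-\gamma B})\bigr).
\]
The symmetric difference of these two sets has weight $O(Ne^{-\gamma B})\lambda(x)^nW_s(x)$.
\end{proposition}

\begin{proof}
We first count model faces. Fix $F$ and sum over $S$. The marks $1$ and $n$ contribute $(1+1/x)^2$. Let $\iota_i(F)$ be $1$ if condition (a) allows the guarded mark of slot $i$ to be pinned, and $0$ otherwise. Put $\phi_i=(1+1/x)(1+\iota_i/x)$, so that $\phi_i\leq9$. Lower slots $i<s$ and upper slots $i>s$ contribute $\phi_i$. Slot $s$ contributes $\phi_s-1$, and the other slots contribute $1$.

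Each factor depends only on the steps of $F$ in one slot. By Lemma~\ref{lem:steps}, the sum over $F$ is a product of nonnegative matrices, with a power of $T$ for each spacer. Apply \eqref{eq:PF} to these $N+1$ powers. The product then factors over the slots, and each $\iota_i$ is replaced by $1-\rho_{c_i}$. This gives the formula, with
\[
\kappa=\lambda^{-1}(1+1/x)^2\Bigl(\sum_Dx^{\dim D}p_D\Bigr)\Bigl(\sum_Dq_D\Bigr).
\]

Next we compare faces with model faces. Call a row a \emph{neck} of $F$ if it is constant on $F$ and none of its inequalities with the two adjacent rows is tight. Call a spacer \emph{good} if it has a neck in its interior, and \emph{bad} otherwise. For any faces $D,D'$ of $\CC_1$, some face of $\CC_3$ has outer rows $D,D'$ and a neck between them. Choose $F$ with probability proportional to $x^{\dim F}$, and condition on all steps in the slots and on every second row of each spacer. The pairs of steps in the spacers are then independent, and each has a neck with probability at least $\gamma$. Hence, conditionally on the steps in the slots,
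\begin{equation}\label{eq:bad}
\PP(j\text{ given spacers are all bad})\leq\epsilon^j,\qquad\epsilon=Ce^{-\gamma B}.
\end{equation}

Suppose that all spacers are good. Columns $1$ and $m$ are then nonconstant across each spacer, so conditions (i) and (ii) of Lemma~\ref{lem:faces} reduce to (a). There is a neck $i$ between any upper mark $u$ and any lower mark $l$. If $u<l$, then $v_{u1}\leq v_{i1}=v_{im}\leq v_{lm}$ on $F$. If $l<u$, then $v_{lm}<v_{i1}<v_{u1}$ in the relative interior of $F$. So (iii) reduces to (b), and faces and model faces coincide.

By \eqref{eq:bad}, the model faces of class $s$ with a bad spacer have relative weight at most $(N+1)\epsilon$. It remains to bound the faces of class $s$ that are not model faces. Such a face satisfies (a), so it violates (b). If its first active upper slot is $s-j$, then by (iii) the $j$ spacers between slots $s-j$ and $s$ are bad. Compared with the count of model faces, we gain only the factors $\phi_i\leq9$ of the upper slots $i\in[s-j,s-1]$. So these faces have relative weight at most $\sum_{j\geq1}(9\epsilon)^j=O(\epsilon)$.
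\end{proof}

\subsection{The walk of a design}

The \emph{walk} of a design is the sequence $(\mu_s,E_s)\in\RR^2$, $0\leq s\leq N$, which starts at the origin and whose $i$th increment is $\ee_{c_i}$ for a lower slot and $-\ee_{c_i}$ for an upper slot. Put
\[
\Lambda=n\log\lambda(1)+\log W_0(1),\qquad\mu=n\frac{\lambda'(1)}{\lambda(1)}+\frac{W_0'(1)}{W_0(1)}.
\]

\begin{corollary}\label{cor:walk}
Let $B\geq C_0\log(N+2)$. The number of faces of class $s$ is $\asymp e^{\Lambda+E_s}$. The proportion of them whose dimension differs from $\mu+\mu_s$ by at least $t$ is at most $Ce^{-\gamma t^2/n}$. The same holds for model faces.
\end{corollary}

\begin{proof}
For $s\geq1$ we have $W_s=W_0\,(1-1/G_{c_s})\prod_{i\leq s}G_{c_i}^{\pm1}$, with the same signs as in the walk, and $1-1/G_{c_s}\asymp1$. By Proposition~\ref{prop:classes} and Taylor's theorem, the weight of class $s$ at $x=e^h$, $|h|\leq1/2$, is
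\[
\exp\bigl(\Lambda+E_s+(\mu+\mu_s)h+O(nh^2+1)\bigr).
\]
Taking $h=0$ gives the first claim. For the second we may assume $t=O(n)$. Apply Markov's inequality with $h$ a small constant multiple of $\pm t/n$.
\end{proof}

We now steer the walk. Given $0=\xi_1<\dots<\xi_k$ and $R>0$ with $\xi_{t+1}-\xi_t\asymp R$, the \emph{zigzag} is the polygonal path that passes alternately through the \emph{tops} $(\xi_t,0)$ and the \emph{bottoms} $((\xi_t+\xi_{t+1})/2,-R)$.

\begin{lemma}\label{lem:zigzag}
For large $B$ and $R$ there is a sequence of $N=O(kR)$ slots, with gaps in $\{c_*,B\}$, whose walk follows the zigzag within distance $O(1)$. Each top is within $O(1)$ of $(\mu_s,E_s)$ for some class $s$. Along the two adjacent segments, the height of the walk $j$ increments away from that class is at most $-\gamma j+O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indep}, the matrix with columns $\ee_{c_*},\ee_B$ and its inverse are bounded uniformly for large $B$. Round the vertices of the zigzag to the lattice spanned by these two vectors. Join consecutive rounded vertices by a lattice path that is monotone in each lattice coordinate and stays within $O(1)$ of the segment. Each increment $\pm\ee_{c_*}$ or $\pm\ee_B$ specifies a slot. Up to an error $O(1)$, such a path moves along its segment at a constant speed $\asymp1$. The first top is the point of class $0$. The height increases only at lower slots, so there is a lower slot within $O(1)$ increments before each later top.
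\end{proof}

\section{Peaks and valleys}\label{sec:peaks}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
If $\delta$ is small, the hypothesis forces $n$ to be large. Put $B=\lceil C_0\log(n+2)\rceil$ and $R=\delta_1n/(k\log n)$. Apply Lemma~\ref{lem:zigzag} with $\xi_t=(t-1)R$. For a small constant $\delta_1$, depending only on $m$, we have $(2N+2)B\leq n$. So we obtain a design with $n$ rows. Note that
\[
R\geq\frac{R^2}n=\frac{\delta_1^2\,n}{(k\log n)^2}\geq\frac{\delta_1^2}{\delta^2}\log n .
\]

By Corollary~\ref{cor:walk}, a class at the $t$th top contains at least $\gamma e^\Lambda$ faces whose dimension is within $R/4$ of $\mu+\xi_t$. So some $d_t$ in this range has $f_{d_t}\geq\gamma e^\Lambda/n$.

Let $e_t$ be an integer nearest to $\mu+\xi_t+R/2$. Each class $s$ has either $E_s\leq-R/2+O(1)$ or $|\mu+\mu_s-e_t|\geq R/4$. Summing Corollary~\ref{cor:walk} over the classes gives $f_{e_t}\leq Cn\,e^{\Lambda-\gamma R^2/n}$. Therefore
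\[
\frac{\max_if_{e_i}}{\min_jf_{d_j}}\leq Cn^2e^{-\gamma R^2/n}\leq\exp\Bigl(-\frac{\delta n}{(k\log n)^2}\Bigr)
\]
when $\delta$ is small enough.
\end{proof}

\section{Consecutive face numbers}\label{sec:order}

To prove Theorem~\ref{thm:order}, we place $k$ peaks at the nodes of Gauss quadrature and smooth them by multiplying with simplices. With the right heights, the result is flat to order $k-1$ at one index. We then adjust the heights by shortening some gaps. Shortening a gap to $c$ changes heights by a relative amount $\asymp\rho_c(1)$, so $O(\log K)$ adjustments give a precision of any fixed power of $1/K$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
In this proof constants may also depend on $k$. Let $K\to\infty$, let $X_K,\sigma$ be as in Lemma~\ref{lem:LLT}, and put $B=\lceil\log^2K\rceil$. A quantity is \emph{negligible} if it is $O(K^{-A})$ for every $A$.

\smallskip
\noindent\textbf{Step 1: the polytope.}
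Apply Lemma~\ref{lem:zigzag} with $R=\sigma$ and $\xi_t=(u_t-u_1)\sigma$. At each of the $k-1$ bottoms insert $B$ consecutive pairs of \emph{spare} slots. Each pair has one upper and one lower slot, both with gap $B$. Then $N=O(\sigma)$. Put $n=(2N+2)B$. The error $Ne^{-\gamma B}$ in Proposition~\ref{prop:classes} is negligible.

We will shorten the gaps of $O(\log K)$ spare slots. Let $P$ be the resulting polytope, and let $f$ be the $f$-vector of $P\times(\Delta_m)^K$. By Remarks~\ref{rem:simple} and \ref{rem:product}, this product is a generalized Pitman--Stanley polytope, and it is simple if $m=1$. From now on, $\Lambda$ and $\mu$ refer to the initial design. Fix an integer $d$ nearest to $\mathbb EX_K+\mu-u_1\sigma$, and define $y,y^*\in\RR^{k-1}$ by
\[
y_j=\frac{\sigma^j\,\nabla^jf_d}{f_d},\qquad y_j^*=\sigma^{j-k}\,\nabla^j\pi_0\qquad(1\leq j<k).
\]
Note that $y^*\to0$. It suffices to achieve $|y-y^*|=O(\sigma^{-k-1})$, because Newton's formula then gives
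\[
\frac{f_{d+i}}{f_d}=1+\sum_{j=1}^i\binom ij\sigma^{-j}y_j=1+\sigma^{-k}(\pi_i-\pi_0)+O(\sigma^{-k-1})\qquad(0\leq i<k).
\]

\smallskip
\noindent\textbf{Step 2: clusters and moves.}
Give each model face the mass $e^{-\Lambda}$. \emph{Cluster $t$} consists of the model faces whose class is within $\sqrt\sigma$ increments of the $t$th top. Let $w_t$ be its mass, and let $z\in\RR^{k-1}$ have coordinates $z_t=\log(w_{t+1}/w_t)$. Initially $w_t\asymp1$, by Corollary~\ref{cor:walk} and Lemma~\ref{lem:zigzag}. These two results and $n=O(\sigma B)$ also show the following.
\begin{itemize}
\item[($*$)] Apart from a set of negligible mass, every model face lies in some cluster $t$ and has dimension within $\sigma^{0.9}$ of $\mu+\xi_t$.
\end{itemize}

A \emph{move} shortens the gap of one spare slot from $B$ to some $c<B$. Its \emph{size} is $\eta_c=\log(G_B(1)/G_c(1))$. By \eqref{eq:rho}, $\eta_c\asymp\rho_c(1)$. We will make $O(\log K)$ moves of total size $O(1)$. They change the mass of each class by a bounded factor, and its center in Corollary~\ref{cor:walk} by $O(\log K)$. So ($*$) and $w_t\asymp1$ remain true throughout.

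Identify the two marks of the slot before and after a move. The move only strengthens condition (a), so \emph{it removes model faces and creates none}. By Proposition~\ref{prop:classes}, a move at a lower slot of the $t$th bottom multiplies $w_{t+1},\dots,w_k$ by $e^{-\eta_c}$. A move at an upper slot there multiplies $w_1,\dots,w_t$ by $e^{-\eta_c}$. Both statements hold up to negligible errors, and the other clusters are unchanged. Thus a move can change any one coordinate of $z$ by $\eta_c$, in either direction.

Let $K^{-2k}\leq\tau\leq1$. By \eqref{eq:rho} there is $c=O(\log K)$ with $\eta_c\leq\tau/(2k)$ and $\eta_c\asymp\tau$. Using moves of this size, we obtain:
\begin{itemize}
\item[($**$)] For bounded $\zeta\in\RR^{k-1}$, we can add $\zeta$ to $z$, with error at most $\tau$, by $O(|\zeta|/\tau)$ moves of total size $O(|\zeta|)$, provided that enough spare slots remain.
\end{itemize}

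\smallskip
\noindent\textbf{Step 3: the effect on $y$.}
For an integer $X$, let $\psi(X)\in\RR^k$ have coordinates $\sigma^{j+1}\nabla^j\PP(X_K=d-X)$, $0\leq j<k$, where $\nabla$ acts on $d$. By Lemma~\ref{lem:LLT}, $\psi$ is bounded. If $|X-\mu-\xi_t|\leq\sigma^{0.9}$, then
\[
\psi(X)=\psi_t+o(1),\qquad\psi_t=\varphi(u_t)\bigl(\He_j(u_t)\bigr)_{0\leq j<k}.
\]
Let $I$ be the sum of $e^{-\Lambda}\psi(\dim F-|S|)$ over all model faces, and let $\bar I=\sum_tw_t\psi_t$. By ($*$) we have $I=\bar I+o(1)$. The zeroth coordinates of $I$ and $\bar I$ are $\asymp1$.

Consider a move of size $\eta$. It only removes model faces, and the mass it removes from cluster $t$ is the decrease of $w_t$. This decrease is $O(\eta)$ plus a negligible term. By ($*$), the changes of $I$ and of $\bar I$ therefore differ by $o(\eta)$ plus a negligible term.

Put $\hat y=(I_j/I_0)_{1\leq j<k}$. By Proposition~\ref{prop:classes}, $y-\hat y$ is negligible. The vector $Y(z)=(\bar I_j/\bar I_0)_{1\leq j<k}$ is a smooth function of $z$ that does not depend on $K$. The map $I\mapsto(I_j/I_0)_j$ has bounded first and second derivatives in the relevant range. Hence
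\begin{equation}\label{eq:track}
\begin{gathered}
\hat y=Y(z)+o(1),\quad\text{and}\\
\text{a move of size $\eta$ changes $\hat y-Y(z)$ by $o(\eta)$ plus a negligible term.}
\end{gathered}
\end{equation}

We have $Y_j=\sum_t\theta_t\He_j(u_t)$, where $\theta$ is the probability vector proportional to $(w_t\varphi(u_t))_t$. The map $z\mapsto\theta$ is a diffeomorphism onto the open simplex. The matrix $(\He_j(u_t))$, $0\leq j<k$, is invertible because the $u_t$ are distinct. By \eqref{eq:quad}, there is thus a point $z^*$ with $Y(z^*)=0$ at which the Jacobian $J$ of $Y$ is invertible.

\smallskip
\noindent\textbf{Step 4: iteration.}
Fix a small $\delta>0$. By ($**$), a bounded number of moves gives $|z-z^*|\leq\delta$. By \eqref{eq:track} we then have $|\hat y-y^*|\leq r_0$ for large $K$, where $r_0$ is a constant multiple of $\delta$. Put $r_i=2^{-i}r_0$.

Suppose that $|\hat y-y^*|\leq r_i$ and $r_i\geq\sigma^{-k-1}$. Apply ($**$) with $\zeta=J^{-1}(y^*-\hat y)$ and $\tau=r_i/(4\|J\|)$. This takes $O(1)$ moves of total size $O(r_i)$. Since $\sum_ir_i=O(\delta)$, the point $z$ stays within $O(\delta)$ of $z^*$, where the Jacobian of $Y$ is $J+O(\delta)$. By \eqref{eq:track}, after these moves
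\[
|\hat y-y^*|\leq\frac{r_i}4+O(\delta r_i)+o(r_i).
\]
The implied constant does not depend on $\delta$. So the right side is at most $r_{i+1}$ if $\delta$ is small and $K$ is large.

After $O(\log K)$ rounds we have $|\hat y-y^*|\leq\sigma^{-k-1}$. We made $O(\log K)$ moves, fewer than $B$, of total size $O(1)$, as Step 2 required. Hence $|y-y^*|=O(\sigma^{-k-1})$, and Step 1 finishes the proof.
\end{proof}

\section{Transportation polytopes}\label{sec:transport}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
First let $p=2$. Take integer column sums $c_j$ and a first row sum $r\in\frac12+\mathbb Z$. The polytope is $\{y:0\leq y_j\leq c_j,\ \sum_jy_j=r\}$. Its faces correspond to the ways of calling each column \emph{empty} ($y_j=0$), \emph{full} ($y_j=c_j$) or \emph{free} so that
\begin{equation}\label{eq:slice}
\sum_{j\text{ full}}c_j<r<\sum_{j\text{ not empty}}c_j .
\end{equation}
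The dimension of a face is the number of free columns minus one.

Let $Z_1,Z_2$ be independent standard normal variables. Fix a large $\ell$ and let $n\to\infty$. Put $\tau=\sqrt{2n/9}$ and $r=2n+\frac12$. Take $n$ \emph{small} columns with sum $1$. For $1\leq t<k$, take $M_t=\lceil1/\PP(Z_1\leq-t\ell)\rceil$ \emph{large} columns of type $t$, with sum $2n-\lfloor n/3-t\ell\tau\rfloor$. Let $M=\sum_tM_t$, which does not depend on $n$.

Any two large columns have total sum greater than $r$. So the left inequality in \eqref{eq:slice} holds in exactly two situations. Either no large column is full, or exactly one is full, of some type $t$, and at most $n/3-t\ell\tau$ small columns are full. The right inequality holds whenever two large columns are not empty, so it excludes at most $(2M+1)3^n$ assignments.

Assign states to the small columns uniformly at random. The numbers of full and of free small columns, centered at $n/3$ and divided by $\tau$, converge jointly to $Z_1$ and $Z=-\frac12Z_1+\frac{\sqrt3}2Z_2$. Give each face the mass $2^{-M}3^{-n}$, and place it at $(\dim-n/3)/\tau$. Apart from an error of total mass at most $(2M+1)2^{-M}$, the resulting measure converges to
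\[
\PP(Z\in\cdot)+\sum_{t=1}^{k-1}\frac{M_t}2\,\PP(Z_1\leq-t\ell,\ Z\in\cdot).
\]
Each of these $k$ terms has mass between $1/2$ and $1$. Conditionally on $Z_1\leq-t\ell$, the variable $Z-t\ell/2$ stays bounded in probability as $\ell\to\infty$. So for large $\ell$, each interval of length $\ell/4$ centered at $t\ell/2$, $0\leq t<k$, has mass greater than $1/3$ for all large $n$. The intervals of the same length between them have mass less than $1/6$. Taking a largest face number in each interval of the first kind, and a smallest one in each interval of the second kind, gives $k$ peaks.

For $p>2$, add $p-2$ rows with a tiny sum $\varepsilon$ each, and decrease the second row sum by $(p-2)\varepsilon$. Whatever the new rows are, they change sums of the $c_j$ available to the first two rows by less than $1/2$. This does not affect \eqref{eq:slice}. So a face is given by a face of the polytope with two rows and an arbitrary nonempty support for each new row. After centering, this adds to $Z$ an independent normal variable whose variance does not depend on $\ell$. The same argument applies.
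\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Generalized permutohedra}
Let $m=1$. Along an edge of $\PS_n^1(\aaa,\bb)$, one interval of the coordinates $v_{i1}$ moves. After adjoining the coordinate $-\sum_ix_{i1}$ to $(x_{i1})_i$, every edge is therefore parallel to a difference of two coordinate vectors. So Theorems~\ref{thm:order} and \ref{thm:peaks} hold for simple generalized permutohedra of dimension $n$ with at most $3n$ facets.

\subsection{Straight shapes}
Our construction uses condition (iii) of Lemma~\ref{lem:faces}, which makes the two boundaries of the skew shape compete. It says nothing about $\bb=\mathbf0$. We do not know whether the $f$-vector of $\PS_n^m(\aaa,\mathbf0)$ is always log-concave when $m\geq2$.

\subsection{Size of the examples}
We have not optimized any constants, and our examples have large dimension. It would be interesting to find the least dimension in which a Pitman--Stanley polytope, or a section of a cube, has a non-unimodal $f$-vector. We also do not know whether the number of peaks for fixed $m$ can exceed $n^{1/2+o(1)}$.

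\end{document}
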